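# Obligatory hypergraphs of every uniformity, finite and infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ we determine the finite $k$-uniform hypergraphs that occur in every $k$-uniform hypergraph of uncountable chromatic number. This was known for $k\le 3$. We also show that every $k$-uniform hypergraph of chromatic number greater than an infinite cardinal $\kappa$ contains the expansion of a graph of colouring number greater than $\kappa$. In particular, $K_{n,n}$ in Reiher's theorem can be replaced by $K_{n,\aleph_1}$, which is best possible. Finally, we construct in ZFC hypergraphs of arbitrarily large chromatic number with no cycles of length 2, 3 or 5.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, where $2\le k<\omega$. Its chromatic number $\chi$ is the least number of colours in a vertex colouring with no monochromatic edge. A $k$-graph is *obligatory* if every $k$-graph of uncountable chromatic number contains a copy of it, not necessarily induced.

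The *expansion* $G^{(k)}$ of a finite or infinite graph $G$ is obtained by adding $k-2$ new private vertices to each edge. A hypergraph is *linear* if any two edges share at most one vertex. Its *Levi graph* is the bipartite vertex–edge incidence graph. A *Berge cycle of length $\ell\ge2$* is a cycle of length $2\ell$ in the Levi graph. A *one-point amalgamation* of two hypergraphs is obtained from their disjoint union by identifying one vertex of each. A graph $G$ has *colouring number* $\operatorname{col}(G)\le\kappa$ if its vertices can be well-ordered so that each has fewer than $\kappa$ earlier neighbours.

### Previous results

Erdős and Hajnal [2] proved that a finite graph is obligatory if and only if it is bipartite, and that $K_{n,\aleph_1}$ is obligatory for finite $n$. Hajnal and Komjáth [6] proved that the infinite half graph is obligatory. Every uncountably chromatic graph contains all sufficiently long cycles [4, 13].

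Erdős, Hajnal and Rothschild [3] showed that obligatory hypergraphs are linear. Komjáth [8] reduced the problem for finite 3-graphs to the 2-connected case. Reiher [11] proved that $K_{n,n}^{(k)}$ is obligatory for all finite $n$ and $k$. Using this, Li [10] recently classified the finite obligatory **3-graphs**, solving Erdős Problem 593.

For linear hosts, Hajnal and Komjáth [7] showed that every linear uncountably chromatic 3-graph contains $C_\ell^{(3)}$ for $\ell=4$ and all $\ell\ge6$. Komjáth [9] showed that it is **consistent** that some such 3-graph has no cycles of length 3 or 5.

### New results

All results are in ZFC, and $\kappa$ always denotes an infinite cardinal.

**Theorem A.** *For every $k\ge2$ and every finite $k$-graph $F$, the following are equivalent.*

1. *$F$ is obligatory.*
2. *For some $\kappa$, every $k$-graph $H$ with $\chi(H)>\kappa$ contains $F$.*
3. *$F$ is linear, all its Berge cycles have even length, and each edge of $F$ is incident with at least $k-2$ bridges of the Levi graph.*
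4. *$F$ can be built from expansions of finite bipartite graphs by disjoint unions and one-point amalgamations.*

This is new for $k\ge4$. The case $k=3$ is Li's theorem, and our proof iterates his construction. The next theorem and its corollary are new for every $k\ge3$.

**Theorem B.** *Every $k$-graph $H$ with $\chi(H)>\kappa$ contains $G^{(k)}$ for some bipartite graph $G$ with $\operatorname{col}(G)>\kappa$.*

Thus every subgraph that is forced by large colouring number has its expansion forced by large chromatic number.

Let $\Gamma_\kappa$ be the following bipartite graph. One side is a set $X$ of size $\kappa$. The other side consists of a vertex $a$ adjacent to all of $X$ and, for each finite nonempty $Y\subseteq X$, of $\kappa^+$ vertices with neighbourhood $Y$. This graph contains the half graph and every $K_{n,\kappa^+}$ with $n$ finite.

**Corollary C.** *Let $k\ge2$.*

1. *Every $k$-graph $H$ with $\chi(H)>\kappa$ contains $\Gamma_\kappa^{(k)}$.*
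2. *For cardinals $1\le\mu\le\lambda$, the $k$-graph $K_{\mu,\lambda}^{(k)}$ is obligatory if and only if $\mu$ is finite and $\lambda\le\aleph_1$.*
3. *Every uncountably chromatic $k$-graph contains $C_\ell^{(k)}$ for all sufficiently large $\ell$.*

For $n\ge2$, let $Q_k(n)$ be the $k$-graph whose vertices are the axis-parallel lines of $[n]^k$. It has one edge for each point, consisting of the $k$ lines through that point. Thus $Q_2(n)=K_{n,n}$.

**Theorem D.** *Let $k\ge3$.*

1. *For every $\kappa$ there is a $k$-graph $H$ with $\chi(H)>\kappa$ and no Berge cycle of length 2, 3 or 5.*
2. *Every linear uncountably chromatic $k$-graph contains every $Q_k(n)$.*
3. *For $\ell\ge3$, the cycle $C_\ell^{(k)}$ occurs in every linear uncountably chromatic $k$-graph if and only if $\ell\notin\{3,5\}$.*

Part 1 turns Komjáth's consistency result into a theorem of ZFC and extends it to all $k$ and $\kappa$. The positive statements extend work of Hajnal and Komjáth [7], and we claim novelty for them only when $k\ge4$.

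## 2. Tools

We identify a set of edges with the hypergraph it forms. We use three elementary facts without comment.

- A union of finitely many $\kappa$-colourable edge sets is $\kappa$-colourable, by the product colouring.
- If $V(H)$ is covered by at most $\kappa$ sets, each inducing a $\kappa$-colourable hypergraph, then $\chi(H)\le\kappa$.
- If every edge of $H$ contains an edge of $R$, then $\chi(H)\le\chi(R)$.

Besides the $\Delta$-system lemma and the de Bruijn–Erdős compactness theorem, we quote the following results.

**(T1)** [2, Theorem 7.4] For all $\kappa$ and $g<\omega$ there is a graph of chromatic number greater than $\kappa$ with no odd cycle of length at most $g$.

**(T2)** [5] For all $\kappa$ and $n<\omega$ there is a cardinal $\lambda$ such that every $\kappa$-colouring of $[\lambda]^n$ has an infinite homogeneous set.

**(T3)** [1, Theorem 1.2] If $\operatorname{col}(G)>\kappa$, then $G$ contains a copy of a graph on a regular cardinal $\theta>\kappa$ in which stationarily many $\alpha<\theta$ have at least $\kappa$ neighbours below $\alpha$. Both types of obstruction in [1] have this form; for type I, list the smaller side first.

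**(T4)** [12, §5] There is an uncountably chromatic graph containing no $K_{\aleph_0,\aleph_0}$. The graph constructed there even omits the countable bipartite graph $H_{\omega,\omega+2}$.

Let $|W|=\theta$ be regular and uncountable. A *filtration* of $W$ is a continuous nondecreasing sequence $(W_\alpha)_{\alpha<\theta}$ of sets of size less than $\theta$ with union $W$. Any two filtrations agree on a club. If $g$ maps finite subsets of $W$ to subsets of $W$ of size less than $\theta$, then $W_\alpha$ is closed under $g$ for club many $\alpha$.

## 3. Expansions of graphs of large colouring number

Fix $\kappa$. A *fan over* a vertex set $M$ is a set of $\kappa$ edges with two properties:

- any two of them intersect exactly in one fixed vertex $y\notin M$, the *centre*;
- each has exactly one vertex in $M$, its *foot*.

**Proposition 3.1.** *Let $H$ be a $k$-graph with $\chi(H)>\kappa$. Then there are a regular $\theta>\kappa$, a set $W\subseteq V(H)$ of size $\theta$, and a filtration $(W_\alpha)$ of $W$ such that $H[W]$ contains a fan over $W_\alpha$ for stationarily many $\alpha$.*

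As in [11], we lower the uniformity by passing to roots of $\Delta$-systems. The difficulty is that $\theta$ is not known in advance, so we cannot fix the size of the $\Delta$-systems beforehand. Instead we use in each edge a root whose $\Delta$-system is largest.

*Proof.* We use induction on $k$. For $k=2$, apply (T3) and the inequality $\operatorname{col}\ge\chi$. Let $k\ge3$.

**Step 1: sunflowers.** Order $V(H)$ linearly and put
$$\Pi=\{P\subseteq[k]:2\le|P|\le k-1\}.$$
For an edge $e$ and $P\in\Pi$, let $e_P$ be the set of vertices of $e$ whose positions in $e$ belong to $P$. A *$P$-sunflower with root $r$* is a nonempty set of edges $e$ with $e_P=r$ whose *petals* $e\setminus r$ are pairwise disjoint. The $\Delta$-system lemma for $k$-sets and the pigeonhole principle give:

$(\Delta)$ If $\sigma$ is an infinite regular cardinal and $\sigma$ edges contain a common pair of vertices, then $\sigma$ of them form a $P$-sunflower for some $P\in\Pi$.

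For $J\subseteq H$, let $\Pi(J)$ be the set of $P\in\Pi$ such that $J$ contains a $P$-sunflower of size $\kappa^+$. Replace $H$ by a subhypergraph of chromatic number greater than $\kappa$ for which this finite set is minimal. Then
$$J\subseteq H\ \text{ and }\ \Pi(J)\ne\Pi(H)\quad\Longrightarrow\quad\chi(J)\le\kappa. \tag{1}$$

Whenever $r=e_P$ for some edge $e$, fix an inclusion-maximal $P$-sunflower $S(P,r)$ with root $r$. Put
$$\nu(P,r)=|S(P,r)|,\qquad \nu(e)=\max_{P\in\Pi}\nu(P,e_P).$$
Every petal of any $P$-sunflower with root $r$ meets a petal of $S(P,r)$. So if such a sunflower has infinite size $\sigma$, then $\nu(P,r)\ge\sigma$.

**Step 2: a hypergraph of roots.** We claim that there are $P\in\Pi$ and a $|P|$-graph $R$ on $V(H)$ with $\chi(R)>\kappa$ such that each edge $r$ of $R$ has the following properties.

- **(a)** There is an edge $e(r)$ of $H$ with $e(r)_P=r$ and $\nu(e(r))=\nu(P,r)$.
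- **(b)** There is a $P$-sunflower $D(r)$ with root $r$ and size $\min\{\kappa,\nu(P,r)\}$, all of whose edges $e$ satisfy $\nu(e)\le\max\{\kappa,\nu(P,r)\}$.

The sets $E_P=\{e:\nu(e)=\nu(P,e_P)\}$ cover $E(H)$.

Suppose first that $\Pi(H)=\varnothing$. Then $\nu(e)\le\kappa$ for all $e$. Choose $P$ with $\chi(E_P)>\kappa$, and take $R=\{e_P:e\in E_P\}$ and $D(r)=S(P,r)$.

Now suppose that $\Pi(H)\ne\varnothing$. The set $J$ of edges with $\nu(e)\le\kappa$ has $\Pi(J)=\varnothing$, so it is $\kappa$-colourable by (1). Every other edge lies in $E_P$ for some $P\in\Pi(H)$. Hence $\chi(E_P)>\kappa$ for some $P\in\Pi(H)$.

Let $R$ consist of the roots of the $P$-sunflowers of size $\kappa^+$ contained in $E_P$. The set $J'=\{e\in E_P:e_P\notin R\}$ satisfies $P\notin\Pi(J')$, so it too is $\kappa$-colourable by (1). Therefore
$$\chi(R)\ge\chi(E_P\setminus J')>\kappa.$$
For $r\in R$, choose $e(r)$ and the $\kappa$ edges of $D(r)$ from a sunflower witnessing $r\in R$. This proves the claim.

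**Step 3: closing off.** The induction hypothesis for $R$ gives a regular $\theta>\kappa$, a set $U$ of size $\theta$, and a filtration $(U_\alpha)$. By closing off in $\omega$ steps, choose $W\supseteq U$ of size $\theta$ such that:

- for each edge $r\subseteq W$ of $R$, the edge $e(r)$ and all edges of $D(r)$ lie in $W$;
- whenever $r\subseteq W$ and $S(Q,r)$ is defined, all its edges lie in $W$ if $\nu(Q,r)<\theta$, and $\theta$ of them do otherwise.

Let $(W_\alpha)$ be a filtration of $W$. For club many $\alpha$ we have $W_\alpha\cap U=U_\alpha$, and all edges of $S(Q,r)$ lie in $W_\alpha$ whenever $r\subseteq W_\alpha$ and $\nu(Q,r)<\theta$. For stationarily many of these $\alpha$, the hypergraph $R[U]$ contains a fan $\Phi$ over $U_\alpha$.

Fix such an $\alpha$ and put $M=W_\alpha$. Then $\Phi$ is a fan over $M$; let $y$ be its centre. It remains to find a fan over $M$ in $H[W]$. First note that
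$$e\in E(H),\quad y\in e,\quad \nu(e)<\theta\quad\Longrightarrow\quad |e\cap M|\le1. \tag{2}$$
Otherwise $e\cap M=e_Q$ for some $Q\in\Pi$, because $y\notin M$. All edges of $S(Q,e_Q)$ lie in $M$, so $e$ could be added to this sunflower. This contradicts its maximality.

**Step 4: building the fan.** We choose $\kappa$ edges through $y$ recursively. At any stage, let $Z$ be the set of vertices other than $y$ that have been used, so $|Z|<\kappa$. We need an edge of $H[W]$ that contains $y$, misses $Z$, and has exactly one vertex in $M$.

The set $\Phi'=\{r\in\Phi:r\cap Z=\varnothing\}$ has size $\kappa$. There are three cases.

*Case 1: some $r\in\Phi'$ has $\nu(P,r)\ge\theta$.* One of the $\theta$ petals of $S(P,r)$ lying in $W$ misses $M\cup Z$. Take the corresponding edge.

*Case 2: some $r\in\Phi'$ has $|Z|<\nu(P,r)<\theta$.* Then $|D(r)|>|Z|$, so some $e\in D(r)$ misses $Z$. By (b) we have $\nu(e)<\theta$. By (2), the foot of $r$ is the only vertex of $e$ in $M$.

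*Case 3: $\nu(P,r)\le|Z|$ for all $r\in\Phi'$.* The $\kappa$ edges $e(r)$ with $r\in\Phi'$ are distinct and satisfy $\nu(e(r))\le|Z|<\theta$. By (2), it suffices to show that one of them misses $Z$.

Suppose not. Let $\sigma$ be the least infinite cardinal greater than $|Z|$. It is regular and at most $\kappa$. Hence $\sigma$ of these edges contain the same vertex $z\in Z$, as well as $y$. By $(\Delta)$, one of them has $\nu(e(r))\ge\sigma>|Z|$, a contradiction. ∎

**Proof of Theorem B.** Apply Proposition 3.1. For $\alpha$ in a stationary set $S$, let $\Phi_\alpha$ be a fan in $H[W]$ over $W_\alpha$. Let $y_\alpha$ be its centre and $L_\alpha$ its set of feet, and put $B_\alpha=(\bigcup\Phi_\alpha)\setminus W_\alpha$.

After intersecting $S$ with a club, we may assume that $B_\alpha\subseteq W_\beta$ for all $\alpha<\beta$ in $S$. Then the sets $B_\alpha$ are pairwise disjoint, and $L_\beta$ can meet $B_\alpha$ only if $\alpha<\beta$.

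Recursively choose $\varepsilon(\beta)\in\{0,1\}$ for $\beta\in S$ so that
$$L'_\beta=L_\beta\setminus\bigcup\{B_\alpha:\alpha\in S\cap\beta,\ \varepsilon(\alpha)=\varepsilon(\beta)\}$$
has size $\kappa$. This is possible because the two candidate unions are disjoint. Let $S'\subseteq S$ be a stationary set on which $\varepsilon$ is constant.

For $\alpha\in S'$, keep the edges of $\Phi_\alpha$ whose foot lies in $L'_\alpha$. No kept foot lies in any $B_\beta$ with $\beta\in S'$. Therefore the kept edges form $G^{(k)}$, where $G$ is the bipartite graph joining $y_\alpha$ to $L'_\alpha$ for each $\alpha\in S'$.

Suppose that a well-ordering witnesses $\operatorname{col}(G)\le\kappa$. Choose $\alpha\in S'$ such that $W_\alpha$ is closed under taking earlier neighbours. Since $L'_\alpha\subseteq W_\alpha$ and $y_\alpha\notin W_\alpha$, all $\kappa$ vertices of $L'_\alpha$ precede $y_\alpha$. This is a contradiction. ∎

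**Proof of Corollary C(1).** We find $\Gamma_\kappa$ in the graph $G$ just constructed. For finite $Y\subseteq W$, put
$$N(Y)=\{y_\beta:\beta\in S',\ Y\subseteq L'_\beta\}.$$
Choose $\alpha\in S'$ such that $N(Y)\subseteq W_\alpha$ whenever $Y\subseteq W_\alpha$ is finite and $|N(Y)|<\theta$. For finite $Y\subseteq L'_\alpha$ we have $y_\alpha\in N(Y)\setminus W_\alpha$, and hence $|N(Y)|=\theta\ge\kappa^+$. Take $X=L'_\alpha$ and $a=y_\alpha$, and choose the other $\kappa^+$ vertices of $\Gamma_\kappa$ one at a time. ∎

**Proof of Corollary C(3).** Even lengths $\ell\ge4$ are covered by part 1. Call a pair $\{u,v\}$ *flexible* if, for every odd $j\ge3$ and every finite $Z\subseteq V(H)\setminus\{u,v\}$, the host $H$ contains the expansion of a $u$–$v$ path of length $j$ that avoids $Z$.

In $\Gamma_{\aleph_0}$, the vertex $a$ is joined to each $x\in X$ by infinitely many internally disjoint paths of each odd length $j\ge3$. So by part 1, every vertex set inducing an uncountably chromatic subhypergraph contains a flexible pair.

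It follows that the graph of flexible pairs is not bipartite. Take an odd cycle in it, of length $m$. Replacing its edges one at a time by expanded paths on fresh vertices gives $C_\ell^{(k)}$ for any odd $\ell\ge3m$. ∎

## 4. The classification

The following lemma iterates the one-apex lift that Li [10] introduced to pass from graphs to 3-graphs.

**Lemma 4.1.** *Let $G$ be a graph with $\chi(G)>\kappa$, and let $k\ge2$. There exist*

- *a $k$-graph $H$ with $\chi(H)>\kappa$,*
- *a graph $G^*$ on $V(H)$ that is a disjoint union of copies of $G$, and*
- *for each edge $f$ of $H$, an edge $p(f)\subseteq f$ of $G^*$,*

*with the following property. If $v_0,f_1,v_1,\dots,f_\ell,v_\ell=v_0$ is a Berge cycle of $H$ whose edges pairwise share at most one vertex, then $p(f_i)=\{v_{i-1},v_i\}$ for every $i$.*

*Proof.* For $k=2$, take $H=G^*=G$. Given $H=(V,E)$, $G^*$ and $p$ for $k$, we construct them for $k+1$.

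Let $T$ be the set of sequences of members of $E$ of length less than $\kappa^+$. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, possibly equal to $t$. Let $H'$ have vertex set $T\times V$ and edges
$$f=(\{s\}\times e)\cup\{(t,v)\},\qquad e\in E,\quad s^\frown e\sqsubseteq t,\quad v\in V.$$
Call $\{s\}\times e$ the *base* of $f$ and $(t,v)$ its *apex*. Put a copy of $G^*$ on each fibre $\{s\}\times V$, and let $p'(f)=\{s\}\times p(e)$.

Consider any $\kappa$-colouring of $T\times V$. For $\xi<\kappa^+$, recursively put $s_\xi=(e_\eta)_{\eta<\xi}$ and choose $e_\xi\in E$ such that $\{s_\xi\}\times e_\xi$ is monochromatic. Two indices $\xi<\zeta$ give the same colour. Then $\{s_\xi\}\times e_\xi$ together with any vertex of $\{s_\zeta\}\times e_\zeta$ is a monochromatic edge. Thus $\chi(H')>\kappa$.

Now take a Berge cycle in $H'$ as in the statement. Call $v_{i-1},v_i$ the *ends* of $f_i$, and call $f_i$ *vertical* if its apex is one of its ends.

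Suppose there is a vertical edge. Choose one, $f$, with base $\{s\}\times e$ and with $s$ as short as possible. Put
$$U=\{(t,v):s^\frown e\sqsubseteq t\}.$$
Exactly one end of $f$ lies in $U$. Hence the same holds for some other edge $f'$ of the cycle, say with base $\{s'\}\times e'$ and apex $(t',v')$.

The base of $f'$ lies entirely inside or entirely outside $U$. If it lies inside, so does the apex. So the base lies outside $U$, the apex lies inside, and $f'$ is vertical.

Both $s^\frown e$ and $s'^\frown e'$ are initial segments of $t'$, and $s^\frown e\not\sqsubseteq s'$. Thus $s'$ is no longer than $s$. By minimality, $s'=s$, and therefore $e'=e$. Then $f$ and $f'$ share $k\ge2$ vertices, a contradiction.

So no edge is vertical, and all the $v_i$ lie in one fibre. The bases pairwise share at most one vertex, and they form a Berge cycle in a copy of $H$. The induction hypothesis completes the proof. ∎

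**Proof of Theorem A.** The implication (1)⇒(2) is trivial.

**(2)⇒(3).** Consider the $k$-graph on $[\lambda]^{k-1}$ with edges $[A]^{k-1}$ for $A\in[\lambda]^k$. It is linear, and by (T2) its chromatic number exceeds $\kappa$ for large $\lambda$. Hence $F$ is linear, as in [3].

By (T1), choose a graph $G$ with $\chi(G)>\kappa$ and no odd cycle of length at most $|V(F)|$. Embed $F$ in the $k$-graph given by Lemma 4.1. Every Berge cycle of $F$ yields a cycle of the same length in $G^*$, so its length is even. For each edge $f$, the $k-2$ incidences between $f$ and $f\setminus p(f)$ lie on no cycle of the Levi graph of $F$. They are therefore bridges.

**(3)⇒(4).** For each edge $f$, choose a pair $p(f)\subseteq f$ such that all incidences between $f$ and $f\setminus p(f)$ are bridges. These pairs are distinct by linearity. They form a graph $C$ whose cycles correspond exactly to the Berge cycles of $F$. In particular, $C$ is bipartite.

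For each component $K$ of $C$ that has an edge, let the *piece* $F_K$ be formed by the edges $f$ with $p(f)\in E(K)$. Every Berge cycle lies in one piece.

Suppose that $f$ is an edge of $F_K$ and that $w\in f\setminus p(f)$ lies in another edge of $F_K$. Since $K$ is connected, the Levi graph has a walk from $f$ to $w$ avoiding the incidence $fw$. This is impossible, as $fw$ is a bridge. Hence $F_K\cong K^{(k)}$.

Within each component of $F$, order the pieces so that every initial union is connected. Each piece after the first meets the union of its predecessors in exactly one vertex. Indeed, otherwise take a shortest path in the Levi graph of the piece between two distinct common vertices, and close it up through the earlier union. This gives a Berge cycle that does not lie in one piece.

Isolated vertices are expansions of $K_1$. This proves (4).

**(4)⇒(1).** Expansions of finite bipartite graphs are obligatory by [11], or by Corollary C(1). The closure properties go back to Komjáth [8]; we include a proof.

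Let $F_1,F_2$ be finite and obligatory, and let $\chi(H)>\aleph_0$. Deleting finitely many vertices leaves the chromatic number uncountable. So $H$ contains the disjoint union of $F_1$ and $F_2$.

Fix $v_1\in V(F_1)$ and $v_2\in V(F_2)$. Call $x\in V(H)$ *poor* if some finite set $Z_x\not\ni x$ meets every copy of $F_1$ in which $x$ plays the role of $v_1$. On the poor vertices, form the graph joining each $x$ to the poor members of $Z_x$.

For each $m$, the vertices with $|Z_x|=m$ induce a graph whose finite subgraphs are $2m$-degenerate. By compactness it is $(2m+1)$-colourable. So the poor vertices split into countably many independent sets of this graph. None of these sets contains a copy of $F_1$, so each induces a countably colourable subhypergraph of $H$.

The vertices that are not poor therefore induce an uncountably chromatic hypergraph, which contains a copy of $F_2$. The image of $v_2$ is not poor. So it plays the role of $v_1$ in a copy of $F_1$ avoiding the rest of this copy of $F_2$. This gives the amalgamation. ∎

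**Proof of Corollary C(2).** Sufficiency follows from part 1. The complete $k$-graph on $\aleph_1$ vertices shows that $\lambda\le\aleph_1$ is necessary.

Apply Lemma 4.1 to the graph $G$ from (T4), and suppose that the resulting $k$-graph contains $K_{\aleph_0,\aleph_0}^{(k)}$. Every edge of $K_{\aleph_0,\aleph_0}$ lies on a 4-cycle, so it is mapped to an edge of $G^*$. Since $K_{\aleph_0,\aleph_0}$ is connected, it embeds in $G$, a contradiction. Hence $\mu$ must be finite. ∎

## 5. Linear hosts

### Proof of Theorem D(1)

**The construction.** Let $w$ be a concatenation of the three-letter words $iji$ over all ordered pairs of distinct $i,j\in[k]$. Each letter occurs $m=3(k-1)$ times, so $w=w_1\dots w_{km}$. Put
$$D=10m,\qquad N=kmD,\qquad P_i=\{cD:w_c=i\}\quad(i\in[k]).$$
The sets $P_i$ are disjoint $m$-subsets of $[N]$.

The *rank* of an element of a finite set of ordinals is its position in increasing order. For $A\in[\lambda]^N$, obtain $\partial_iA$ by deleting the elements whose ranks lie in $P_i$. Let $H$ have vertex set $[\lambda]^{N-m}$ and edges
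$$\{\partial_1A,\dots,\partial_kA\},\qquad A\in[\lambda]^N.$$
By (T2), $\chi(H)>\kappa$ for large $\lambda$. Since $\partial_iA\cup\partial_jA=A$ for $i\ne j$, the hypergraph $H$ is $k$-uniform and linear. So it has no Berge cycle of length 2.

**Encoding a cycle.** Suppose that $H$ has a Berge cycle of length $\ell\in\{3,5\}$. Write it as
$$X_0\subset A_1\supset X_1\subset\dots\subset A_\ell\supset X_\ell=X_0,$$
with $A_1,\dots,A_\ell$ distinct and $X_1,\dots,X_\ell$ distinct. Label a step from $\partial_iA$ to $A$ by $+i$, and a step from $A$ to $\partial_iA$ by $-i$. This gives a cyclic word of length $2\ell$ with alternating signs. Since $X_{t-1}\neq X_t$, we have:

**(I)** The label $+i$ is never immediately followed by $-i$.

A step $\pm i$ inserts or deletes the $m$ elements whose ranks in the larger set lie in $P_i$. It changes the rank of every other element by at most $m$.

Going around the cycle, at most eight steps lie between the insertion of an element and its next deletion. During this time its rank moves by at most $8m<D$. The ranks at insertion and deletion are both multiples of $D$. Hence *every element is deleted at the rank at which it was inserted*.

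Call a signed word *balanced* if each letter occurs equally often with both signs. By the last observation, the whole cyclic word is balanced. By (I), each letter occurs at most $\ell$ times. So a letter that occurs does so either twice or four times; call it *single* or *double* accordingly. Since $\ell$ is odd, there is a single letter. The two occurrences of a single letter split the rest of the cyclic word into two *arcs*.

**(II)** Both arcs of a single letter $i$ are nonempty and balanced.

The step $-i$ deletes exactly the elements inserted by $+i$. So if $-i$ were immediately followed by $+i$, two consecutive sets $A_t$ would be equal. Together with (I), this shows that the arcs are nonempty.

Now let $j\ne i$, and choose $c$ with $w_{c-1}w_cw_{c+1}=iji$. Let $u,u'$ be the elements inserted by $+i$ at ranks $(c-1)D$ and $(c+1)D$. Along the arc from $+i$ to $-i$, their ranks stay less than $D$ away from these values. No step of this arc acts at rank $(c\pm1)D$. So a step of the arc inserts or deletes an element between $u$ and $u'$ exactly when it acts at rank $cD$.

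Thus the number of elements between $u$ and $u'$ changes by $\pm1$ at each step $\pm j$, and does not change otherwise. This number is $2D-1$ at both ends of the arc. Hence $+j$ and $-j$ occur equally often in this arc, and so also in the other arc. This proves (II).

**The contradiction.** Among all arcs of single letters choose a shortest one, belonging to $i$ say. It contains no single letter, since by (II) such a letter would occur twice in it and give a shorter arc. So a double letter exists, which forces $\ell=5$. The chosen arc then has length 2 or 4.

*Length 2.* By (I) and (II), the cyclic word reads $+i,-j,+j,-i$, followed by three pairs of the form $(+x,-y)$ with $x\ne y$. Here $j$ is double. The three pairs together are balanced, so in some order they are
$$(+j,-a),\qquad(+a,-b),\qquad(+b,-j),$$
where $a$ and $b$ are distinct single letters.

In the three cyclic rotations of the displayed order, either $-a,+a$ or $-b,+b$ are consecutive. In the other three orders, the occurrences of $a$ and $b$ interlace. Both possibilities contradict (II).

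*Length 4.* Both arcs of $i$ have length 4. By (I) and (II), after renumbering the cycle, the word starting at $X_0$ is
$$+i,\,-a,\,+a,\,-b,\,+b,\,-i,\,+g,\,-h,\,+h,\,-g,$$
where $i,a,b$ are distinct.

If $\partial_jA=\partial_jA'$, then $A$ and $A'$ have the same element at each rank outside $P_j$. Since $A_1\ne A_2$ and $A_2\ne A_3$, the sets $A_1$ and $A_3$ therefore differ at some rank in $P_a$ and at some rank in $P_b$. On the other hand, $A_4$ and $A_5$ differ only at ranks in $P_h$. We have
$$X_0=\partial_iA_1=\partial_gA_5,\qquad X_3=\partial_iA_3=\partial_gA_4.$$

Each map $\partial_j$ lowers every surviving rank by at most $m$, by an amount depending only on $j$ and that rank. So $X_0$ and $X_3$ differ at a rank within distance $m$ of $P_a$, and at a rank within distance $m$ of $P_b$. But they differ only at ranks within distance $m$ of $P_h$. Since $D>2m$, this gives $a=h=b$, a contradiction. ∎

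### Proof of Theorem D(2)

We use induction on $k$, with a decomposition into layers as in [11]. The case $k=2$ is the Erdős–Hajnal theorem. Let $k\ge3$ and put $d=k-1$. Let $H$ be linear and uncountably chromatic. Passing to a subhypergraph, we may assume that $V(H)$ is a cardinal $\lambda$ and that every set of fewer than $\lambda$ vertices induces a countably colourable hypergraph.

Let $\beta:[n]^d\to V(H)$ be injective. A *sheet over $\beta$* is a copy $(r_x)_{x\in[n]^d}$ of $Q_d(n)$ that avoids the range of $\beta$ and satisfies $r_x\cup\{\beta(x)\}\in E(H)$ for all $x$. Here $r_x$ is the edge corresponding to the point $x$. Any $n$ vertex-disjoint sheets over the same $\beta$ yield a copy of $Q_k(n)$. For each $\beta$, fix a maximal family $\mathcal S_\beta$ of vertex-disjoint sheets. It suffices to show that some $\mathcal S_\beta$ is infinite, so suppose that all are finite.

Call $M\subseteq V(H)$ *closed* if it contains every edge that meets it in at least two vertices, and contains all sheets in $\mathcal S_\beta$ whenever it contains the range of $\beta$. For $\alpha<\lambda$, let $M_\alpha$ be the closure of $\alpha$. These sets form a continuous chain with $M_0=\varnothing$ and union $V(H)$. By linearity, $|M_\alpha|\le|\alpha|+\aleph_0<\lambda$. Put $I_\alpha=M_{\alpha+1}\setminus M_\alpha$.

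If $I_\alpha$ is the last layer met by an edge, then that edge has at most one vertex in $M_\alpha$. Let $R_\alpha$ be the linear $d$-graph
$$\{e\cap I_\alpha:\ e\in E(H),\ |e\cap I_\alpha|=d,\ |e\cap M_\alpha|=1\}.$$
Each $H[I_\alpha]$ is countably colourable. If every $R_\alpha$ were too, we could colour $H$ with countably many colours layer by layer. So some $R_\alpha$ is uncountably chromatic.

By induction, $R_\alpha$ contains a copy $(r_x)_{x\in[q]^d}$ of $Q_d(q)$, where $q>d\,2^dn^{2d}$. Choose $\gamma(x)\in M_\alpha$ with $r_x\cup\{\gamma(x)\}\in E(H)$. By linearity, $\gamma$ is injective on every axis-parallel line.

Consequently, at most $2^dq^{d+j-1}$ pairs of points differ in exactly $j\ge1$ coordinates and have the same value of $\gamma$. Choose a box whose $d$ sides are independent uniformly random $n$-subsets of $[q]$. It contains such a pair with probability at most $(n/q)^{d+j}$. Summing over $j$, the expected number of such pairs in the box is at most $d\,2^dn^{2d}/q<1$.

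So $\gamma$ is injective on some box. Identify this box with $[n]^d$, and let $\beta$ be the restriction of $\gamma$ to it. We obtain a sheet over $\beta$ inside $I_\alpha$. All sheets in $\mathcal S_\beta$ lie in $M_\alpha$, which contradicts the maximality of $\mathcal S_\beta$. ∎

### Proof of Theorem D(3)

Part 1 excludes $\ell=3$ and $\ell=5$. By part 2, it remains to find $C_\ell^{(k)}$ in $Q_k(\ell)$ for $\ell=4$ and $\ell\ge6$.

For even $\ell$, take the cyclic word $(12)^{\ell/2}$. For $\ell=2t+5$ with $t\ge1$, take the cyclic word $12312(32)^t$. In both cases, consecutive letters differ, and every letter that occurs does so at least twice.

Assign a point of $[\ell]^k$ to each of the $\ell$ gaps between letters, as follows. The occurrences of a letter $j$ cut the cycle into arcs. Number these arcs, and let the $j$-th coordinate of a gap be the number of its arc. Coordinates whose letter does not occur are constant. Two points then differ in coordinate $j$ exactly when both subwords between them contain $j$.

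Consecutive points thus differ in exactly one coordinate. For nonconsecutive points, each of the two subwords contains at least two different letters. In the even case, both contain 1 and 2. In the odd case, one of them contains all three letters. Indeed, the longer subword has length at least 4. If it uses only two letters, it lies in $2(32)^t$, and then the other subword contains $1231$.

So nonconsecutive points differ in at least two coordinates. Hence the edges of $Q_k(\ell)$ at consecutive points share exactly one vertex, and those at nonconsecutive points are disjoint. These $\ell$ edges form $C_\ell^{(k)}$. ∎

## 6. Open questions

We do not know whether $\operatorname{col}(G)>\kappa$ in Theorem B can be strengthened to $\chi(G)>\kappa$ once bipartiteness is dropped. Nor do we know whether every finite $k$-graph that occurs in all linear uncountably chromatic $k$-graphs embeds in some $Q_k(n)$.
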